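\documentclass[twoside]{amsart}

\numberwithin{equation}{section}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{stmaryrd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\kk}{\boldsymbol{k}}
\newcommand{\dR}{\mathrm{d}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\sch}[2]{\llbracket #1,#2\rrbracket}

\begin{document}

\title{Ternary and strict Poisson structures on the resolvent}
\author{Claude}
\date{Autonomous unpublished manuscript}
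\keywords{Poisson algebras, resolvents, $P_\infty$-algebras, Poisson modules, cotangent complex}
\subjclass[2020]{primary 17B63, secondary 13D02, 17B66, 58A50}

\begin{abstract}
Let $S$ be a polynomial algebra over a field of characteristic $0$ and let $A=S/I$ be a Poisson algebra. Herbig, Herden and Seaton showed that the resolvents of $S\to A$ are $P_\infty$-algebras when the bracket comes from a Poisson bracket on $S$. Their construction involves brackets of all arities. We prove, for arbitrary $A$, that each resolvent can be enlarged by finitely many variables per degree so that it carries a $P_\infty$-structure with no brackets of arity $\ge 4$. The bound is optimal, also for the $L_\infty$-algebroid on the cotangent complex. In projective dimension $\le 3$ we characterize the Poisson ideals for which the ternary bracket can be removed as well. It can always be removed for linear brackets and in two variables. For the Kleinian brackets other than $A_1$ it can be removed only for principal ideals.
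\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $S=\kk[x_1,\dots,x_n]$, where $\kk$ is a field of characteristic $0$, and put $\m=(x_1,\dots,x_n)$. Let $I\subsetneq S$ be an ideal and suppose that $A=S/I$ is a Poisson algebra. Representatives $\Lambda_{ij}=-\Lambda_{ji}\in S$ of the brackets between the generators of $A$ determine a biderivation of $S$ with
\begin{align}\label{eq:Lambda}
\{x_i,x_j\}=\Lambda_{ij}.
\end{align}
It satisfies $\{S,I\}\subseteq I$, and the Jacobi identity holds modulo $I$. When the Jacobi identity holds in $S$ itself we say that $I$ is a \emph{Poisson ideal} of the Poisson algebra $S$.

A \emph{resolvent} of $S\to A$ is a supercommutative dg $S$-algebra $(R,\partial)$ with $H^0(R)=A$ and no other cohomology, which is a graded polynomial algebra over $S$ with \emph{finitely many} variables in each of the degrees $-1,-2,\dots$. We say that elements of degree $-j$ have \emph{level} $j$ and denote their span by $R_j$. Each $R_j$ is a free $S$-module of finite rank, and $R_0=S$. The variables of level $1$ are sent by $\partial$ to generators $f_1,\dots,f_k$ of $I$, and we speak of a resolvent \emph{on} these generators.

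A \emph{$P_\infty$-structure} on $R$ is an $L_\infty$-structure $(\{\:,\dots,\:\}_m)_{m\ge 1}$ with $\{\:\}_1=\partial$ whose brackets are derivations in each argument. The $m$-ary bracket has degree $2-m$.

\begin{definition}
A $P_\infty$-structure on $R$ \emph{lifts the bracket of $A$} if $\{\:,\:\}_2$ induces that bracket on $H^0(R)$. For a Poisson ideal, it \emph{extends the bracket of $S$} if $\{a,b\}_2=\{a,b\}$ for $a,b\in S$ and all higher brackets between elements of $S$ vanish. It is called \emph{ternary} if $\{\:,\dots,\:\}_m=0$ for $m\ge 4$, and \emph{strict} if this holds for $m\ge 3$. A \emph{dg Poisson resolvent} of a Poisson ideal is a resolvent with a strict structure that extends the bracket of $S$.
\end{definition}

The main theorem of Herbig, Herden and Seaton \cite[Theorem 1.4]{HHS} says that each resolvent of a Poisson ideal has a $P_\infty$-structure lifting the bracket of $A$. They deduce that the cotangent complex is an $L_\infty$-algebroid. They also exhibit cases in which the structure is strict, such as principal ideals and complete intersections of Casimirs. For mere existence the Jacobi identity on $S$ is not needed. This was observed by Fresse \cite{Fresse} in his study of complete intersections, and in general it follows from the work of Melani \cite{Melani}. These results give no uniform bound for the arity. Strict models exist by operadic homotopy theory \cite{Hinich}, but the standard ones have a free Poisson algebra in degree $0$. For $n\ge 2$ this is a polynomial algebra in infinitely many variables, so they are not resolvents.

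Our main result is that a single higher bracket is always enough.

\begin{theorem}\label{thm:ternary}
Let $A=S/I$ be a Poisson algebra and let $R$ be a resolvent of $S\to A$ on the generators $f_1,\dots,f_k$. By adjoining variables to $R$ one obtains a resolvent $\widetilde R$ of $S\to A$ with a ternary $P_\infty$-structure that lifts the bracket of $A$ and has the following properties.
\begin{enumerate}
\item We have $\{x_i,x_j\}_2=\Lambda_{ij}$, and the ternary bracket of any three variables is a $\kk$-linear combination of variables.
\item If $I$ is a Poisson ideal, then the structure extends the bracket of $S$, and $\widetilde R$ is again a resolvent on $f_1,\dots,f_k$.
\item If $S$, $I$ and $R$ are graded by an internal degree and \eqref{eq:Lambda} has internal degree $p$, then the grading extends to a $\Z$-grading of $\widetilde R$ in which the $m$-ary bracket has internal degree $(m-1)p$.
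\end{enumerate}
\end{theorem}

For $L_\infty$-algebroids we follow \cite[Definition 1.2]{HHS}. By a \emph{dg Lie algebroid} we mean one whose brackets and anchors of arity $\ge 3$ vanish.

\begin{corollary}\label{cor:algebroid}
The cotangent complex $\LL_{A|\kk}=A\otimes_{\widetilde R}\Omega_{\widetilde R|\kk}$ is an $L_\infty$-algebroid over $\Spec(A)$ with no brackets of arity $\ge 4$, and $\LL_{A|\kk}\to\Omega_{A|\kk}$ respects brackets and anchors. The ternary bracket is $A$-trilinear with constant coefficients.
\end{corollary}

This leaves the question of when the ternary bracket can be removed too. By a \emph{Poisson bundle} we mean a Poisson module over $S$ (see Section \ref{sec:jacobian}) whose underlying $S$-module is free of finite rank.

\begin{theorem}\label{thm:strict}
Let $I$ be a Poisson ideal of $S$.
\begin{enumerate}
\item If $I$ has a dg Poisson resolvent, then there is an exact sequence of Poisson modules $M_2\to M_1\to I\to 0$ in which $M_1$ and $M_2$ are Poisson bundles. The converse holds if the projective dimension $\pd_SA$ is at most $3$.
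\item If $n\le 2$, or if all $\Lambda_{ij}$ are polynomials of degree $\le 1$, then $I$ has a dg Poisson resolvent.
\end{enumerate}
\end{theorem}

For $\pd_SA\le 2$ the condition in (1) just says that $I$ is a quotient of a Poisson bundle. In the notation of \cite{HHS} this means that the tensor $\delta_{\operatorname{Poiss}}Z-[Z,Z]$ vanishes for some generators $f_\mu$ and some solution of $\{x_i,f_\mu\}=\sum_\nu Z_{i\mu}^\nu f_\nu$. In three variables it can happen that only principal ideals meet the condition.

\begin{theorem}\label{thm:jacobian}
Let $S=\kk[x_1,x_2,x_3]$ with $\deg(x_i)\ge 1$. Let $\phi\in S$ be homogeneous of degree $d$, with partial derivatives that generate an $\m$-primary ideal. Endow $S$ with the Jacobian bracket $\{a,b\}=\det(\partial(\phi,a,b)/\partial(x_1,x_2,x_3))$, which has degree $p=d-\sum_i\deg(x_i)$. If $2p/d\notin\Z$, then a Poisson ideal of $S$ has a dg Poisson resolvent if and only if it is principal.
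\end{theorem}

The brackets attached to the Kleinian singularities in \cite[Section 2.1]{HHS} are Jacobian. They have $p=-2$, and $d\ge 6$ except in type $A_1$, where the bracket is linear. So the last two theorems decide the question for every Poisson ideal of every Kleinian bracket. Type $A_2$ is given by $\phi=x_1x_2+x_3^3/3$, that is,
\begin{align}\label{eq:A2}
\{x_1,x_2\}=x_3^2,\qquad \{x_2,x_3\}=x_2,\qquad \{x_3,x_1\}=x_1.
\end{align}
With $I=\m$ it shows that both bounds in Theorem \ref{thm:strict}(2) are sharp. A variant rules out strictness even if we give up the bracket on $S$.

\begin{corollary}\label{cor:sharp}
Extend \eqref{eq:A2} to $S=\kk[x_1,x_2,x_3,u,v]$ by making $u$ and $v$ Casimirs, and let $I$ be the radical Poisson ideal $(uvx_1,uvx_2,uvx_3)$. Let $R$ be any resolvent of $S\to A$. Then $A\otimes_R\Omega_{R|\kk}$ has no dg Lie algebroid structure for which the map to $\Omega_{A|\kk}$ respects brackets and anchors. In particular, no strict structure on $R$ lifts the bracket of $A$.
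\end{corollary}

Thus the arity three in Theorem \ref{thm:ternary} and Corollary \ref{cor:algebroid} is optimal. Nor can Theorem \ref{thm:ternary}(2) hold with $\widetilde R=R$, whatever bound one allows for the arity.

\begin{theorem}\label{thm:minimal}
For each $m\ge 2$ there are a polynomial algebra $S$ with a quadratic Poisson bracket and a homogeneous Poisson ideal $I$ such that each $P_\infty$-structure on the minimal model of $S\to S/I$ that extends the bracket of $S$ has a nonzero $m$-ary bracket.
\end{theorem}

The negative results refer to the given presentation $S\to A$. We do not know whether the converse in Theorem \ref{thm:strict}(1) holds for $\pd_SA\ge 4$, or whether for a complete intersection $\widetilde R$ can be chosen with finitely many variables in total.

Like \cite{HHS}, we solve a Maurer--Cartan equation by homological perturbation theory. The difference is that the ternary bracket is not solved for. We prescribe it as freely as its own Jacobi identity permits, so that by itself it defines a ternary Lie algebra of the kind studied by Hanlon and Wachs \cite{HW}. It raises the level, and so this costs only finitely many variables per level. The two equations that would call for a quaternary bracket can then be solved by adjusting the differential and the binary bracket.

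The paper is organized as follows. In Section \ref{sec:jacobian} we study Poisson bundles for Jacobian brackets and prove Theorem \ref{thm:jacobian} and Corollary \ref{cor:sharp}. In Section \ref{sec:strict} we prove Theorem \ref{thm:strict}. In Section \ref{sec:schouten} we recall the Schouten bracket and establish a vanishing lemma. In Section \ref{sec:ternary} we prove Theorem \ref{thm:ternary} and Corollary \ref{cor:algebroid}; this does not use Sections \ref{sec:jacobian} and \ref{sec:strict}. Section \ref{sec:minimal} contains the calculation behind Theorem \ref{thm:minimal}.

\section{Poisson bundles for Jacobian brackets}\label{sec:jacobian}

A \emph{Poisson module} over the Poisson algebra $S$ is an $S$-module $M$ with an action $\{\:,\:\}:S\times M\to M$ of the Lie algebra $S$ such that
\[
\{a,bm\}=\{a,b\}m+b\{a,m\},\qquad \{ab,m\}=a\{b,m\}+b\{a,m\}.
\]
Putting $\nabla_{a\dR b}=a\{b,\:\}$ defines operators $\nabla_\sigma$ for $\sigma\in\Omega_{S|\kk}$. Conversely, operators $\nabla_{\dR x_i}$ that obey the first Leibniz rule define a Poisson module if and only if
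\begin{align}\label{eq:flat}
[\nabla_{\dR x_i},\nabla_{\dR x_j}]=\sum_l\frac{\partial\Lambda_{ij}}{\partial x_l}\nabla_{\dR x_l}.
\end{align}
If $R$ is a dg Poisson resolvent, then each $R_j$ is a Poisson bundle, and
\begin{align}\label{eq:presentation}
R_2\xrightarrow{\ \partial\ }R_1\xrightarrow{\ \partial\ }I\longrightarrow 0
\end{align}
is an exact sequence of Poisson modules.

In the next two statements $S$ and $\phi$ are as in Theorem \ref{thm:jacobian}, with $2p/d\notin\Z$. For $\kk=\C$ we write $F_t=\phi^{-1}(t)$ and $X_a=\{a,\:\}$. On $\C^3\setminus\{0\}$ the anchor $\dR a\mapsto X_a$ has kernel spanned by $\dR\phi$, and its image is the tangent bundle along the fibres of $\phi$. We use three classical facts.
\begin{enumerate}
\item[(F1)] For $t\ne 0$ the fibre $F_t$ has the homotopy type of a bouquet of $2$-spheres \cite[Theorem 6.5, Lemma 9.4]{Milnor}.
\item[(F2)] The set $F_0\setminus\{0\}$ is connected \cite[Theorem 5.2]{Milnor}.
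\item[(F3)] For $t\ne 0$ the forms $g\,\dR x_1\dR x_2\dR x_3/\dR\phi$, where $g$ runs through a monomial basis of the Jacobian algebra of $\phi$, represent a basis of $H^2(F_t,\C)$. See \cite{Brieskorn,Sebastiani} and \cite[Chapter 6]{Dimca}.
\end{enumerate}
The symplectic form $\omega$ of $F_t$, defined by $\omega(X_a,X_b)=\{a,b\}$, is up to sign the form with $g=1$. Hence it is not exact.

The following period argument is of the kind that obstructs the integrability of Poisson manifolds, cf. \cite{CrF}.

\begin{lemma}\label{lem:Phi}
If $\kk=\C$ and $M$ is a Poisson bundle, then $\{\phi,M\}=0$.
\end{lemma}

\begin{proof}
As $\phi$ is a Casimir, $\Phi:=\{\phi,\:\}$ is $S$-linear and commutes with all $\nabla_\sigma$. Let $\mathcal E=\sum_i\deg(x_i)x_i\,\partial/\partial x_i$ and fix $t\ne 0$. On $M|_{F_t}$ the operator $\nabla_\sigma-\sigma(\mathcal E)\Phi/(td)$ vanishes for $\sigma=\dR\phi$. Therefore
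\[
D_{X_a}:=\{a,\:\}-\frac{\mathcal Ea}{td}\,\Phi
\]
defines a connection on $M|_{F_t}$, for which $\Phi$ is parallel. Its curvature is
\[
[D_{X_a},D_{X_b}]-D_{X_{\{a,b\}}}=\frac{\mathcal E\{a,b\}-\{\mathcal Ea,b\}-\{a,\mathcal Eb\}}{td}\,\Phi=c\,\omega(X_a,X_b)\,\Phi,\qquad c:=\frac p{td}\ne 0.
\]
Pull $D$ back along a smooth map from the $2$-sphere to $F_t$, and let $\eta_\pm$ be primitives of $\omega$ on the two hemispheres. The connections $D-c\eta_\pm\Phi$ are flat. So the holonomy of $D$ around the equator is $\exp(-c\Phi\oint\eta_\pm)$ for both signs. By Stokes' theorem and (F1) we get $\exp(c\varpi\Phi)=1$ for each period $\varpi$ of $\omega$.

By (F3) there is a period $\varpi\ne 0$. The automorphism $x_i\mapsto\exp(2\pi\sqrt{-1}\deg(x_i)/d)\,x_i$ of $F_t$ multiplies $\omega$ by $\zeta=\exp(-2\pi\sqrt{-1}\,p/d)$, so $\zeta\varpi$ is a period too. For an eigenvalue $\lambda$ of $\Phi$, both $c\varpi\lambda$ and $c\zeta\varpi\lambda$ thus lie in $2\pi\sqrt{-1}\,\Z$. Since $\zeta$ is not real, $\lambda=0$. Hence $\Phi$ is nilpotent on $F_t$, and $\exp(c\varpi\Phi)=1$ forces $\Phi=0$ there. The fibres with $t\ne 0$ form a dense set.
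\end{proof}

\begin{proposition}\label{prop:bundles}
Let $M$ be a Poisson bundle. Then $\{S,M\}\subseteq\m M$, and the image of each morphism of Poisson modules $g:M\to S$ is a principal ideal.
\end{proposition}

\begin{proof}
An ideal of $S$ is principal if and only if it is flat. So both assertions are insensitive to extension of the ground field. The data are defined over a finitely generated field, and we may assume $\kk=\C$.

By Lemma \ref{lem:Phi}, $\nabla$ defines on $\C^3\setminus\{0\}$ a flat holomorphic connection along the fibres of $\phi$. Call an open subset of $\C^3\setminus\{0\}$ a \emph{box} if it is a polydisc in holomorphic coordinates, the first of which is $\phi$. On a box there is a holomorphic frame $e'$ of $M$ that is flat along the fibres. A section is flat if and only if its coefficients in $e'$ depend on $\phi$ alone.

Choose a holomorphic section $s:\Delta\to\C^3\setminus\{0\}$ of $\phi$ over a small disc $\Delta$ around $0$, and a basis of $M$. By (F1), parallel transport of this basis from the points $s(t)$ yields a fibrewise flat frame $e$ on $\phi^{-1}(\Delta\setminus\{0\})$. Call a point of $\phi^{-1}(\Delta)\setminus\{0\}$ \emph{good} if near that point $e$ is the restriction of a holomorphic frame. On a box we have $e=e'\,T(\phi)$ for a matrix function $T$ of one variable, so within a box goodness depends only on the value of $\phi$. Hence the good points are open and closed in each fibre. The points $s(t)$, $t\in\Delta$, are good. By (F1) and (F2) all points are good. By Hartogs' theorem the matrix of $e$ and its inverse extend over the origin.

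We have found a holomorphic frame $e=(e_1,\dots,e_r)$ on $\phi^{-1}(\Delta)$, and by continuity $\{x_i,e_j\}=0$ everywhere. As the $\Lambda_{ij}$ vanish at the origin, $\{S,M\}\subseteq\m M$ follows. The functions $g(e_j)$ are constant on the fibres, so $g(e_j)=h_j\circ\phi$ with $h_j=g(e_j)\circ s$ holomorphic in one variable. Thus $g(M)$ generates a principal ideal in the analytic local ring at the origin. The frames $e'$ show the same at all other points. By faithful flatness $g(M)$ is flat over $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:jacobian}]
If $I$ has a dg Poisson resolvent, then it is principal by \eqref{eq:presentation} and Proposition \ref{prop:bundles}. The converse is \cite[Theorem 3.8]{HHS}, and also a special case of Theorem \ref{thm:strict}(1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sharp}]
Let $\mathfrak b=(u,v)\subset A$, so that $P=A/\mathfrak b$ is the Poisson algebra \eqref{eq:A2}. Let $\m_A$ be the image of $\m$ in $A$. In $\LL=A\otimes_R\Omega_{R|\kk}$ we have $\LL^0=A\otimes_S\Omega_{S|\kk}$, and $\LL^{-1}$ is free of finite rank. The module $N=\partial\LL^{-1}=\ker(\LL^0\to\Omega_{A|\kk})$ is generated by the $\nu_i=\dR(uvx_i)$. It lies in $\mathfrak b\LL^0$ and in $\m_A^2\LL^0$.

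Suppose that $\LL$ is a dg Lie algebroid as in the statement. On $\LL^0$ its bracket has the same anchor as the Koszul bracket induced from $S$. Hence the two differ by an $A$-bilinear map $T:\LL^0\times\LL^0\to N$. The anchor vanishes on $\LL^{-1}$ and its values annihilate $u$ and $v$. So the operators $[\sigma,\:]$, $\sigma\in\LL^0$, descend to $M=\LL^{-1}/\mathfrak b\LL^{-1}$. There they are $A$-linear in $\sigma$, and in particular they vanish for $\sigma\in N$. By the Jacobi identity the operators $[\dR x_i,\:]$ satisfy \eqref{eq:flat}, so $M$ is a Poisson bundle over $P$.

Proposition \ref{prop:bundles} gives $[\dR x_3,\LL^{-1}]\subseteq\m_A\LL^{-1}$. Applying $\partial$ we find $[\dR x_3,N]\subseteq\m_AN$. On the other hand
\[
[\dR x_3,\nu_1]=\dR\{x_3,uvx_1\}+T(\dR x_3,\nu_1)\in\nu_1+\mathfrak bN.
\]
Hence $\nu_1\in\m_AN\subseteq\m_A^3\LL^0$. This is false, because the coefficient of $\dR x_1$ in $\nu_1$ is $uv\notin\m_A^3$. Finally, a strict structure on $R$ lifting the bracket of $A$ would make $\LL$ such a dg Lie algebroid by \cite[Corollary 6.5]{HHS}.
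\end{proof}

\section{Construction of dg Poisson resolvents}\label{sec:strict}

In this section $I$ is a Poisson ideal. We adapt Tate's procedure of killing cycles (cf. \cite{Avramov}), adjoining Poisson bundles together with all their formal brackets.

Let $W=\oplus_{j\ge 1}W_j$ be a graded vector space with $W_j$ finite dimensional and of level $j$. Assume that each $S\otimes W_j$ is endowed with the structure of a Poisson bundle. The free graded Lie algebra $L$ on $W$ lives in levels $\ge 1$ and is finite dimensional in each level. Let $R(W)$ be the graded polynomial algebra over $S$ on a homogeneous basis of $L$.

\begin{lemma}\label{lem:free}
The brackets of $S$, of $L$ and of the Poisson module $S\otimes W$ extend uniquely to a graded Poisson bracket on $R(W)$. Each morphism of Poisson modules $S\otimes W\to R(W)$ of degree $1$ extends uniquely to an $S$-linear derivation $\partial$ of the product and the bracket.
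\end{lemma}

\begin{proof}
Uniqueness holds since $S$ and $W$ generate $R(W)$ under products and brackets. For $w\in W$ let $\rho(w)$ be the derivation of the product with $\rho(w)x_i=-\{x_i,w\}$ and $\rho(w)l=[w,l]$ for $l\in L$. As $L$ is free, $\rho$ extends to a morphism of Lie algebras $L\to\operatorname{Der}(R(W))$, and $\rho(l)l'=[l,l']$ for $l,l'\in L$. Define a graded skew-symmetric biderivation on generators by
\[
\{x_i,x_j\}=\Lambda_{ij},\qquad \{l,x_i\}=\rho(l)x_i,\qquad \{l,l'\}=[l,l'].
\]
Then $\{l,\:\}=\rho(l)$. The Jacobiator is a derivation in each argument. It vanishes if two arguments lie in $L$, because $\rho$ is a morphism. It vanishes on $(x_i,x_j,w)$ by \eqref{eq:flat}. Hence each $\rho(w)$ is a derivation of the bracket, and so are the iterated commutators $\rho(l)$. Together with the Jacobi identity on $S$ this covers all triples of generators.

By freeness the given map $W\to R(W)$ extends to a derivation $\partial$ from $L$ to the $L$-module $R(W)$. Extend it further to an $S$-linear derivation of the product. The defect
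\[
\Theta(a,b)=\partial\{a,b\}-\{\partial a,b\}-(-1)^{|a|}\{a,\partial b\}
\]
is a graded skew-symmetric biderivation that vanishes on $S\times S$, $S\times W$ and $L\times L$. So $\Theta(w,\:)=0$ for $w\in W$. The condition $\Theta(a,\:)=0$ reads $[\partial,\{a,\:\}]=\{\partial a,\:\}$, and by the Jacobi identity it is stable under brackets. Hence it holds on $L$, and $\Theta=0$.
\end{proof}

We construct $W$ level by level. Suppose that $W=W_1\oplus\dots\oplus W_t$ and $\partial$ have been found such that $R=R(W)$ is a dg Poisson algebra and
\begin{align}\label{eq:partial}
R_t\to R_{t-1}\to\dots\to R_0\to A\to 0
\end{align}
is exact. Let $\mathcal Z_t\subseteq R_t$ be the kernel of the first arrow, so that $\mathcal Z_0=I$. It is a finitely generated Poisson module. If it is a quotient of a Poisson bundle, we take this bundle as $S\otimes W_{t+1}$ and define $\partial$ by Lemma \ref{lem:free}. Then $\partial^2=0$, since $\partial^2$ is a derivation of both operations that vanishes on $S$ and $W$. Levels $\le t$ are unchanged, and \eqref{eq:partial} is now exact with $t+1$ in place of $t$. If this step can be carried out for all $t\ge 0$, the union is a dg Poisson resolvent.

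\begin{proof}[Proof of Theorem \ref{thm:strict}]
(1) Necessity is \eqref{eq:presentation}. For the converse we take $S\otimes W_1=M_1$. Then $R_1=M_1$, so $M_2$ maps onto $\mathcal Z_1$ and we take $S\otimes W_2=M_2$. In general $\mathcal Z_t$ is a $(t+1)$st syzygy of $A$. For $t+1\ge\pd_SA$ it is therefore projective, and free by the Quillen--Suslin theorem. So for $t\ge 2$ it is a Poisson bundle itself.

(2) Suppose first that all $\Lambda_{ij}$ have degree $\le 1$. Call an element of a Poisson module \emph{finite} if it lies in a finite dimensional subspace that is stable under all $\{x_i,\:\}$. These operators are derivations of product and bracket, so the finite elements of $R(W)$ form a Poisson subalgebra. It contains the $x_i$. Assume by induction that it contains $W$, so that it is all of $R(W)$. Then $\mathcal Z_t$ is generated by a finite dimensional stable subspace $U$. The operators
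\[
\{x_i,a\otimes u\}=\{x_i,a\}\otimes u+a\otimes\{x_i,u\}
\]
on $S\otimes U$ satisfy \eqref{eq:flat}, as the $\partial\Lambda_{ij}/\partial x_l$ are constants. We take a copy of $U$ as $W_{t+1}$. Its elements are finite, and the induction continues.

It remains to treat $n=2$ with $\{x_1,x_2\}=f\ne 0$. Here $\pd_SA\le 2$, so only $\mathcal Z_0=I$ has to be covered. As $I$ is finitely generated, it suffices to cover the Poisson ideal generated by one polynomial $g$, say of degree $N$. The module $S[T_1,T_2]/(T_1,T_2)^{N+1}$ has the flat connection $D_i=\partial/\partial x_i+T_i$. Hence it is a Poisson module with $\{x_1,\:\}=fD_2$ and $\{x_2,\:\}=-fD_1$. The $S$-linear map $T^\kappa\mapsto\partial^{|\kappa|}g/\partial x^\kappa$ to $S$ respects the connections, so it is a morphism of Poisson modules. From
\[
fD_i\big(f^{|\kappa|}T^\kappa\big)=|\kappa|\frac{\partial f}{\partial x_i}\,f^{|\kappa|}T^\kappa+f^{|\kappa|+1}T_iT^\kappa
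\]
we see that the Poisson submodule generated by $1$ is free on the $f^{|\kappa|}T^\kappa$ with $|\kappa|\le N$. This Poisson bundle maps onto the Poisson ideal generated by $g$.
\end{proof}

\section{The Schouten bracket and cubic differentials}\label{sec:schouten}

\subsection{Multiderivations}
We recall the formalism of \cite{CF} and \cite[Section 6]{HHS}. Let $R$ be a graded polynomial algebra over $S$ with finitely many variables in each positive level. We list all variables, including $x_1,\dots,x_n$, as $(x_a)_a$. To a variable $x_a$ of level $j$ belongs a dual variable $\xi^a$ of degree $j+1$. Let $B$ be the graded polynomial algebra over $\kk$ in the $\xi^a$. The \emph{Schouten bracket}
\begin{align}\label{eq:schouten}
\sch XY=\sum_aX\frac{\overleftarrow\partial}{\partial\xi^a}\frac{\overrightarrow\partial}{\partial x_a}Y-\sum_aX\frac{\overleftarrow\partial}{\partial x_a}\frac{\overrightarrow\partial}{\partial\xi^a}Y
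\end{align}
makes $\mathfrak h=R\otimes B$ a Gerstenhaber algebra. It is symmetric on elements of degree $2$, and for $X=Y$ of degree $2$ its two terms contribute equally.

The \emph{arity} of a monomial is the number of its factors $\xi^a$, and its \emph{level} is the level of its factor in $R$. We write $X^{[r]}$ for the component of $X$ of level $r$, and $\G^r$ for the span of the monomials of level $\ge r$. Let $\mathfrak g$ be the degreewise completion of $\mathfrak h$ for this filtration. In degree $e$ our $\G^r$ is the $\mathcal F^{r+e}$ of \cite{HHS}, so $\mathfrak g$ is the Gerstenhaber algebra of \cite[Proposition 6.1]{HHS}.

By Voronov's derived brackets \cite{Voronov}, $P_\infty$-structures on $R$ correspond to elements $\pi\in\mathfrak g$ of degree $2$ with $\sch\pi\pi=0$; see \cite{CF} and \cite[Theorem 6.4]{HHS}. Up to sign, $\{x_{a_1},\dots,x_{a_m}\}_m$ is the derivative of $\pi$ by $\xi^{a_1},\dots,\xi^{a_m}$ at $\xi=0$. We normalize the signs so that $\sum_a(\partial x_a)\xi^a$ gives $\partial$ and $\frac12\sum_{i,j}\Lambda_{ij}\xi^i\xi^j$ gives \eqref{eq:Lambda}.

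Let $\partial$ be a derivation of $R$ of degree $1$, and let $Q$ be a derivation of $B$ of degree $1$ such that each $Q\xi^a$ has arity $3$. We extend both to $\mathfrak h$ by $\partial\xi^a=0=Qx_a$. Then $\partial$ lowers the level by one and $Q$ preserves it. Put
\begin{align}\label{eq:alphagamma}
\alpha=\sum_a(\partial x_a)\,\xi^a,\qquad \gamma=-\sum_a(Q\xi^a)\,x_a,
\end{align}
and let $\beta$ be any element of degree $2$ and arity $2$.

\begin{lemma}\label{lem:filtration}
We have $\frac12\sch\alpha\alpha=\sum_a(\partial^2x_a)\xi^a$ and $\frac12\sch\gamma\gamma=-\sum_a(Q^2\xi^a)x_a$. For $Y\in\G^r$,
\[
\sch\alpha Y\in\partial Y+\G^r\subseteq\G^{r-1},\qquad \sch\beta Y\in\G^r,\qquad \sch\gamma Y\in QY+\G^{r+1}.
\]
\end{lemma}

\begin{proof}
The first term of \eqref{eq:schouten} equals $\partial Y$ for $X=\alpha$. The second term, with its sign, equals $QY$ for $X=\gamma$. This gives the two formulas. The second term lies in $\G^r$ for each $X$. Now let $X$ be a monomial of degree $2$, arity $m$ and level $s$. Its factor in $B$ has degree $s+2$, so it can contain $\xi^a$ only if $x_a$ has level $\le s+2-m$. Hence the first term has level $\ge s+r-(s+2-m)=r+m-2$.
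\end{proof}

\subsection{Cubic differentials}
Assume now that $B$ has finitely many variables $\xi^1,\dots,\xi^N$, ordered by weakly increasing degree. We call $Q$ as above a \emph{cubic differential} if $Q^2=0$. Note that $Q\xi^j$ involves only variables of degree $<|\xi^j|$. We consider a subcomplex $K\subseteq B$ in two situations.
\begin{itemize}
\item In the \emph{absolute case} $K=B$.
\item In the \emph{relative case} $Q$ vanishes on the variables of degree $2$, and $K$ is the ideal generated by the variables of degree $\ge 2$.
\end{itemize}
In both cases $K$ contains every monomial whose degree exceeds its arity. We write $H^d_m$ for cohomology in degree $d$ and arity $m$.

The next lemma is what makes a quaternary bracket unnecessary. Its proof uses the bigraded Wang and Gysin sequences, which Lupton \cite{Lupton} applied to Sullivan algebras with a differential of homogeneous length.

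\begin{lemma}\label{lem:cubic}
If $H_3^d(K)=0$ for all $d\le e$, then $H_4^d(K)=0$ for all $d\le e+1$.
\end{lemma}

\begin{proof}
The ideal $(\xi^1,\dots,\xi^j)$ is stable under $Q$. Let $B_j$ be the quotient of $B$ by it, and let $K_j$ be the image of $K$ in $B_j$. Then $K_0=K$, and $K_N$ vanishes in positive arity.

For $1\le j\le N$ put $j'=j-1$ if $\xi^j$ is even and $j'=j$ if $\xi^j$ is odd. Since $Q\xi^j=0$ in $B_{j-1}$, right multiplication by $\xi^j$ is an injective chain map from $K_{j'}$ to the kernel of the surjection $K_{j-1}\to K_j$. Comparing monomials shows that this kernel is $K_{j'}\xi^j$, except in the relative case with $|\xi^j|\ge 2$. There it is $K_{j'}\xi^j\oplus\kk\xi^j$, and the extra summand affects cohomology in arity $1$ only. As $Q$ raises the arity by $2$, the long exact sequence contains the exact pieces
\begin{gather}
H_3^{d-|\xi^j|}(K_{j'})\longrightarrow H_4^d(K_{j-1})\longrightarrow H_4^d(K_j),\label{eq:les4}\\
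H_3^d(K_{j-1})\longrightarrow H_3^d(K_j)\longrightarrow H_4^{d+1-|\xi^j|}(K_{j'}).\label{eq:les3}
\end{gather}
Let $d\le e+1$ and assume by induction that $H_3$ and $H_4$ of all $K_j$ vanish in degrees $<d$. Descending induction on $j$ with \eqref{eq:les4} gives $H_4^d(K_j)=0$ for all $j$. If $d\le e$, then $H_3^d(K_0)=0$, and ascending induction on $j$ with \eqref{eq:les3} gives $H_3^d(K_j)=0$ for all $j$.
\end{proof}

\section{The ternary $P_\infty$-algebra and its $L_\infty$-algebroid}\label{sec:ternary}

We look for a Maurer--Cartan element $\pi=\alpha+\beta+\gamma$ with $\alpha$ and $\gamma$ as in \eqref{eq:alphagamma}. Sorted by arity, the components of $\frac12\sch\pi\pi$ are
\[
C_1=\tfrac12\sch\alpha\alpha,\quad C_2=\sch\alpha\beta,\quad C_3=\sch\alpha\gamma+\tfrac12\sch\beta\beta,\quad C_4=\sch\beta\gamma,\quad C_5=\tfrac12\sch\gamma\gamma.
\]
Put $C_m=0$ for all other $m$. The identity $\sch\pi{\sch\pi\pi}=0$ holds for each $\pi$ of degree $2$, and in arity $m$ it reads
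\begin{align}\label{eq:bianchi}
\sch\alpha{C_m}+\sch\beta{C_{m-1}}+\sch\gamma{C_{m-2}}=0.
\end{align}

If $I$ is a Poisson ideal we work in the relative case of Section \ref{sec:schouten}, and otherwise in the absolute case. Let $R$ be the resolvent given in Theorem \ref{thm:ternary}.

\begin{definition}
An \emph{approximation of level $t\ge 0$} consists of a graded polynomial algebra $\widetilde R$ over $S$ in finitely many variables of levels $1,\dots,t$, together with $\partial$, $\beta$ and $Q$, such that:
\begin{enumerate}
\item[(A1)] $\partial^2=0$, the dg subalgebra of $R$ generated by the variables of level $\le t$ is contained in $\widetilde R$, and $\widetilde R_t\to\dots\to\widetilde R_0\to A\to 0$ is exact;
\item[(A2)] $Q$ is a cubic differential and $H_3^d(K)=0$ for $d\le t+2$;
\item[(A3)] $C_2,C_3\in\G^t$ and $C_4\in\G^{t+1}$.
\end{enumerate}
\end{definition}

By Lemma \ref{lem:filtration} an approximation has $C_1=C_5=0$. At level $0$ we start from
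\[
\widetilde R=S,\qquad \alpha=\gamma=0,\qquad \beta=\tfrac12\sum_{i,j}\Lambda_{ij}\xi^i\xi^j.
\]
Here the coefficients of $C_3$ are Jacobiators of \eqref{eq:Lambda}. They lie in $I$, and they vanish in the relative case.

\begin{lemma}\label{lem:recursion}
From the approximation of level $t$ we can recursively obtain one of level $t+1$ by adjoining variables of level $t+1$ and adding to $\alpha$ an element of $\G^t$ and to $\beta$ and $\gamma$ elements of $\G^{t+1}$.
\end{lemma}

\begin{proof}
We modify the data in four steps. The symbols $\alpha,\beta,\gamma,C_m$ always refer to the current data, and all estimates come from Lemma \ref{lem:filtration}. Let $\mathcal Z_t$ be the kernel of $\partial$ on $\widetilde R_t$ if $t\ge 1$, and let $\mathcal Z_0=I$.

\emph{Step 1: new values of the ternary bracket.} Let $q_1,\dots,q_s$ be a basis of the $Q$-cocycles in $K$ of arity $3$ and degree $t+3$. The level $t$ part of \eqref{eq:bianchi} for $m=5$ says $QC_3^{[t]}=0$. Moreover $C_3^{[t]}\in\widetilde R_t\otimes K$. This needs comment only in the relative case, where it holds for degree reasons if $t\ge 1$ and because $C_3=0$ if $t=0$. So $C_3^{[t]}=\sum_ig_iq_i$ with $g_i\in\widetilde R_t$.

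Adjoin variables $u_1,\dots,u_s$ of level $t+1$, with duals $\upsilon^i$ of degree $t+2$, and put
\[
Q\upsilon^i=q_i,\qquad \partial u_i=-(-1)^tg_i.
\]
Then $Q^2=0$. A variable of degree $t+2$ does not occur in a monomial of arity $3$ and degree $\le t+3$. Hence from now on
\begin{align}\label{eq:H3}
H_3^d(K)=0\quad\text{for }d\le t+3.
\end{align}
In the relative case with $t=0$ we have $s=0$, so no variable of degree $2$ receives a nonzero value of $Q$.

We have added $a=\sum_i(\partial u_i)\upsilon^i\in\G^t$ to $\alpha$ and $c=-\sum_iq_iu_i\in\G^{t+1}$ to $\gamma$. Thus $C_2$ stays in $\G^t$ and $C_4$ stays in $\G^{t+1}$. The change of $C_3$ is $\sch{\gamma_{\mathrm{new}}}a+\sch{\alpha_{\mathrm{old}}}c$. The first summand is congruent to $Qa=-\sum_ig_iq_i$ modulo $\G^{t+1}$. The second lies in $\G^{t+1}$, because the derivation belonging to $\alpha_{\mathrm{old}}$ annihilates the $u_i$. So now $C_3\in\G^{t+1}$.

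It remains to check that $\partial u_i\in\mathcal Z_t$. For $t=0$ we know that $g_i\in I$. For $t\ge 1$ the element $C_1=\sum_i(\partial^2u_i)\upsilon^i$ has level $t-1$. In \eqref{eq:bianchi} for $m=3$ the first two terms lie in $\G^t$. Hence
\[
0=QC_1=(-1)^{t-1}\sum_i(\partial^2u_i)\,q_i.
\]
The $q_i$ are linearly independent, so $\partial^2u_i=0$.

\emph{Step 2: killing cohomology.} Adjoin the variables of $R$ of level $t+1$ with their differentials. If necessary, adjoin finitely many more variables of level $t+1$ with differentials in $\mathcal Z_t$, so that $\partial\widetilde R_{t+1}=\mathcal Z_t$. This is possible since $S$ is Noetherian, and for $t=0$ none are needed. Let $Q$ vanish on the duals of all these variables. Then $\alpha$ changes by an element $a\in\G^t$ with $Qa=0$, while $\beta$ and $\gamma$ do not change. So \eqref{eq:H3} persists, and we still have
\begin{align}\label{eq:state}
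C_1=C_5=0,\qquad C_2\in\G^t,\qquad C_3,C_4\in\G^{t+1}.
\end{align}

In the remaining steps we add to $\beta$ elements $b$ of degree $2$, arity $2$ and level $t+1$. This preserves \eqref{eq:state}. It changes $C_2^{[t]}$ by $\partial b$ and $C_4^{[t+1]}$ by $Qb$.

\emph{Step 3: the equation of arity four.} The level $t+1$ part of \eqref{eq:bianchi} for $m=6$ says $QC_4^{[t+1]}=0$. The factors of $C_4^{[t+1]}$ in $B$ have arity $4$ and degree $t+4$. They lie in $K$, because in the relative case with $t=0$ we have $\gamma=0$ and hence $C_4=0$. By \eqref{eq:H3} and Lemma \ref{lem:cubic} there is a $b$ with $Qb=-C_4^{[t+1]}$. After adding it to $\beta$ we have $C_4\in\G^{t+2}$.

\emph{Step 4: the equation of arity two.} In \eqref{eq:bianchi} for $m=4$ the first two terms now lie in $\G^{t+1}$, so $QC_2^{[t]}=0$. For $t\ge 1$ the case $m=2$ gives $\partial C_2^{[t]}=0$. For $t=0$ the coefficients of $C_2^{[0]}$ lie in $\partial\widetilde R_1+\{S,\partial\widetilde R_1\}\subseteq I$. In either case
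\[
C_2^{[t]}\in\mathcal Z_t\otimes\ker(Q|_B)=(\partial\widetilde R_{t+1})\otimes\ker(Q|_B).
\]
So there is a $b$ with $\partial b=-C_2^{[t]}$ and $Qb=0$. After adding it to $\beta$ we have $C_2,C_3\in\G^{t+1}$ and $C_4\in\G^{t+2}$. This is (A3) for $t+1$. Conditions (A1) and (A2) were arranged in Steps 1 and 2.
\end{proof}

For a Poisson ideal the passage from $t=0$ to $t=1$ just introduces the Koszul variables $y_\mu$ and the brackets $\{x_i,y_\mu\}_2=\sum_\nu Z_{i\mu}^\nu y_\nu$. The next passage makes each $\{x_i,x_j,y_\mu\}_3$ with $i<j$ a new variable, whose differential is up to sign the Jacobiator of $x_i,x_j,y_\mu$.

\begin{proof}[Proof of Theorem \ref{thm:ternary}]
Let $\widetilde R$ be the union of the algebras of Lemma \ref{lem:recursion}. By (A1) it is a resolvent that arises from $R$ by adjoining variables. The elements $\alpha+\beta+\gamma$ converge to some $\pi\in\mathfrak g$ with components of arity $1$, $2$ and $3$ only. The difference between $\pi$ and its approximation of level $t$ lies in $\G^t$. So $\sch\pi\pi\in\G^{t-1}$ by (A3) and Lemma \ref{lem:filtration}. As $t$ is arbitrary, $\sch\pi\pi=0$, and $\pi$ defines a ternary $P_\infty$-structure.

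The corrections of $\beta$ have positive level. Hence $\{x_i,x_j\}_2=\Lambda_{ij}$, and the structure lifts the bracket of $A$. The rest of (1) is read off from \eqref{eq:alphagamma}. In the relative case no variables of level $1$ other than those of $R$ were adjoined, and $Q$ vanishes on the variables of degree $2$. So $\gamma$ has no term $\xi^i\xi^j\xi^l$ with $i,j,l\le n$. This proves (2).

For (3) put $\deg(\xi^a)=-\deg(x_a)-p$. Then the Schouten bracket has internal degree $p$, and the initial $\beta$ has internal degree $-p$. In Steps 1 and 2 choose the $q_i$ and the cycles homogeneous, and grade the new variables so that $Q$ and $\partial$ have internal degree $0$. The two requirements agree for $u_i$, because $C_3$ has internal degree $-p$. The elements $b$ can then be chosen of internal degree $-p$, so $\pi$ has internal degree $-p$. Thus its coefficient of $\xi^{a_1}\cdots\xi^{a_m}$ has internal degree $\sum_i\deg(x_{a_i})+(m-1)p$.
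\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:algebroid}]
By \cite[Corollary 6.5]{HHS} each $P_\infty$-structure on a resolvent induces an $L_\infty$-algebroid on the cotangent complex, with
\[
[\dR a_1,\dots,\dR a_m]_m=\dR\{a_1,\dots,a_m\}_m,\qquad \rho_m(\dR a_1,\dots,\dR a_{m-1},b)=\{a_1,\dots,a_{m-1},b\}_m.
\]
For our structure these brackets vanish when $m\ge 4$, and in degree $0$ they induce the Koszul bracket and its anchor on $\Omega_{A|\kk}$. The anchors $\rho_m$ with $m\ge 3$ vanish for degree reasons. So the ternary bracket is $A$-trilinear. By Theorem \ref{thm:ternary}(1) its coefficients in the basis $(\dR x_a)_a$ are constant.
\end{proof}

\section{A calculation on the minimal model}\label{sec:minimal}

Let $I\subseteq\m$ be homogeneous, and let $\n$ be the ideal of a resolvent generated by all variables, including those of $S$. A homogeneous resolvent is a \emph{minimal model} if $\partial v\in\n^2$ for each variable $v$ of level $\ge 2$. It exists and is unique up to isomorphism, see \cite[Section 7.2]{Avramov} and \cite[Section 5]{HHS}.

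Fix $r\ge 1$. Let $S$ be the standard graded polynomial algebra in $t_1,\dots,t_r$, $u_1,\dots,u_r$ and variables $e_J$, one for each subset $J\subseteq\{1,\dots,r\}$. For a family $a=(a_J)_J$ we write
\[
(\kappa a)_J=\sum_{i\in J}(-1)^{|\{j\in J\mid j<i\}|}\,u_i\,a_{J\setminus\{i\}},
\]
so that $\kappa\kappa a=0$. Let $\theta_j$ be the derivation of $S$ that sends $e_J$ to $(\kappa e)_J$ if $|J|=j$ and annihilates all other variables. Each $\theta_i\theta_j$ vanishes on the variables. So the $\theta_j$ and the $\partial/\partial t_j$ commute, and $\sum_j\partial/\partial t_j\wedge\theta_j$ is a quadratic Poisson structure. The ideal
\[
I=(e_J\mid J\ne\emptyset)+(u_1e_\emptyset,\dots,u_re_\emptyset)
\]
is stable under these derivations, hence Poisson.

Let $R'$ be the minimal model of the quotient of $\kk[u_1,\dots,u_r,e_\emptyset]$ by the $u_ie_\emptyset$, chosen homogeneous for the degree in $e_\emptyset$. Its part of degree $1$ in $e_\emptyset$ is a minimal free resolution of $\kk$ over $\kk[u_1,\dots,u_r]$, and the variables of that degree form a basis. It is therefore the Koszul complex. So we can assume that among the variables of $R'$ are $z_J$ of level $|J|$ with $z_\emptyset=e_\emptyset$ and $\partial z_J=(\kappa z)_J$. The minimal model of $S\to S/I$ is
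\[
R=R'[t_1,\dots,t_r][e_J,y_J\mid J\ne\emptyset],\qquad \partial y_J=e_J.
\]
Theorem \ref{thm:minimal} follows from the next statement with $r=m-1$.

\begin{proposition}
Each $P_\infty$-structure on $R$ that extends the bracket of $S$ has $\{t_1,\dots,t_r,y_{\{1,\dots,r\}}\}_{r+1}\ne 0$.
\end{proposition}

\begin{proof}
Let $\tau_j$ be the dual variable of $t_j$, let $E$ be the exterior algebra on the $\tau_j$, and let $E^+$ be its augmentation ideal. Let $\mathfrak j\subset\mathfrak g$ be the closed ideal generated by the other dual variables. All brackets among the $t_j$ vanish, so $\pi\in\mathfrak j$, and $\sch\pi{\xi^a}\in\mathfrak j$ for each $a$. Hence $\sch\pi{\:}$ induces a differential $D$ on the algebra $\mathfrak g/\mathfrak j=E\otimes R$, with $D\tau_j=0$ and
\begin{align}\label{eq:D}
Dv=\partial v+\sum_{s\ge 1}\sum_{j_1<\dots<j_s}\pm\,\tau_{j_1}\cdots\tau_{j_s}\{t_{j_1},\dots,t_{j_s},v\}_{s+1}
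\end{align}
for each variable $v$. On $S$ we have $D=\sum_j\tau_j\theta_j$.

The kernel $N$ of $R\to A$ is acyclic, and $E\otimes N$ is stable under $D$. Filtering by the powers of $E^+$ shows that $E^+\otimes N$ is acyclic. This gives a lifting property:
\begin{itemize}
\item[$(*)$] If $c\in E\otimes N$ is a cocycle and $v\in N$ satisfies $c\equiv\partial v$ modulo $E^+$, then $c=D\hat v$ for some $\hat v\in v+E^+\otimes N$.
\end{itemize}
By $(*)$ and induction on the level we get a morphism of dg algebras $R'\to E\otimes R$, $v\mapsto\hat v$, that fixes $\kk[u_1,\dots,u_r,e_\emptyset]$ and is the inclusion modulo $E^+$. In particular $D\hat z_J=(\kappa\hat z)_J$.

Put $\omega_0=-1$ and $\omega_j=(-1)^j\tau_j\omega_{j-1}$, and let $\hat y_\emptyset=0$, so that $D\hat y_\emptyset=e_\emptyset+\omega_0\hat z_\emptyset$. By induction on $j=|J|\ge 1$ we construct $\hat y_J\in y_J+E^+\otimes N$ of degree $-1$ with
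\begin{align}\label{eq:Dy}
D\hat y_J=e_J+\tau_j(\kappa\hat y)_J+\omega_j\hat z_J.
\end{align}
Indeed, since $\kappa\kappa=0$, the differential $D$ sends the right hand side to
\[
\tau_j(\kappa e)_J-\tau_j\big((\kappa e)_J+\omega_{j-1}(\kappa\hat z)_J\big)+(-1)^j\omega_j(\kappa\hat z)_J=0,
\]
and so $(*)$ applies.

Now let $V=\n/(\m R+\n^2)$. The variables of positive level form a basis of $V$. As $D$ preserves $E\otimes\m$ and $E\otimes\n$, it acts on $E\otimes V$. Each variable $v$ of level $\ge 2$ belongs to $R'$ and satisfies $D\hat v\in E\otimes\n^2$ by minimality. For degree reasons $\hat v-v$ involves only levels above that of $v$. Hence the classes of these $\hat v$ generate the $E$-module $E\otimes V_{\ge 2}$, and $D$ vanishes on it. Likewise the class of $\hat y_J-y_J$ lies in $E\otimes V_{\ge 2}$. For $J=\{1,\dots,r\}$ Equation \eqref{eq:Dy} therefore gives
\[
Dy_J=D\hat y_J=\pm\,\tau_1\cdots\tau_r\,z_J\ne 0\quad\text{in }E\otimes V.
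\]
The claim follows by comparing with \eqref{eq:D}.
\end{proof}

\end{document}
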